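\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Test of Lorentz Violation with the Astrophysical Antineutrino Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Astrophysical neutrino flavor ratios respond to Lorentz violation only when it competes with the neutrino mass splittings. We prove that the neutrino--antineutrino asymmetry has no such threshold. The CPT-odd Majorana couplings of the Standard-Model Extension erase it once they exceed the Hubble rate, a scale $10^{13}$ times lower at the Glashow resonance. Observing the asymmetry of photohadronic sources would probe these couplings down to about $10^{-48}$ at dimension four and $2\times10^{-62}$~GeV$^{-2}$ at dimension six. This reach exceeds both present flavor limits and the forecasts for EeV tau neutrinos.
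\end{abstract}

\section{Neutrino--antineutrino interferometry}

An interferometer is most sensitive when its two arms are balanced. In flavor oscillations the arms are states of different mass, and a new interaction must compete with $\Delta m^2/2E$ to change their mixing. Once the phases have averaged out, a longer baseline brings no gain. We call this threshold the \emph{mass barrier}. It governs the flavor test of Refs.~\cite{AKS,Source}, the limits obtained with it~\cite{IC22,TB}, and its extensions to EeV energies~\cite{BM,MAB}.

A Majorana neutrino offers a balanced pair of arms, because $\nu_i$ and $\bar\nu_i$ are degenerate. The $g$ coefficients of the Standard-Model Extension (SME) couple these two states~\cite{KM}. D\'iaz and Schwetz showed that the first-order transition amplitude grows with distance, and used solar neutrinos to limit the dimension-four coefficients at $10^{-27}$--$10^{-25}$~\cite{DS}. Their work is the closest to ours. The astrophysical flavor searches~\cite{IC22,TB,BM} omit these couplings. Studies of Lorentz violation with the Glashow resonance have considered changes of flavor~\cite{BGRW,XR}.

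Our goal is to open this channel over cosmological distances. The conversion is then no longer small, the Hamiltonian changes with redshift, and the initial composition is unknown. We treat all three effects with controlled errors. The result is a null test analogous to the depolarization test for photons~\cite{KMgrb}: a surviving asymmetry limits $g$, whatever the sources emitted.

\section{Antineutrino fraction new physics sensitivity}

Table~\ref{tab} compares our reach, derived in Sec.~\ref{sec:GR}, with that of flavor tests. As in Ref.~\cite{Source}, we compare methods at equal operator dimension $d$, although they probe different coefficients.

At $d=6$, the example of Ref.~\cite{Source}, the reach is 17 orders of magnitude beyond the strongest IceCube limit. It is about 50 times beyond the rough forecast for EeV detectors, while using neutrinos of only 6.3~PeV. At $d=4$ it is eight orders beyond that forecast, and about twenty beyond the solar limits on the same class of coefficients. At $d=8$ it comes within a factor of about ten of the Planck scale, but the EeV forecast is stronger.

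The last row is a projected sensitivity, since no asymmetry has been measured yet. It does not tighten limits on the flavor-mixing coefficients $a$ and $c$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $d=4$ & $d=6$ & $d=8$\\
\hline
$M_{\rm Planck}^{4-d}$ & -- & $7\times10^{-39}$ & $5\times10^{-77}$\\
Solar limit ($g$) & $1.5\times10^{-27}$ & -- & --\\
IceCube flavor limit ($c$) & $7\times10^{-34}$ & $6\times10^{-45}$ & $5\times10^{-56}$\\
EeV forecast ($c$) & $\sim10^{-40}$ & $\sim10^{-60}$ & $\sim10^{-80}$\\
This work, projected ($g$) & $1.4\times10^{-48}$ & $1.9\times10^{-62}$ & $4.6\times10^{-76}$\\
\hline
\end{tabular}
\caption{Reach in GeV$^{4-d}$. The solar entry is the best limit of Ref.~\cite{DS}. The IceCube entries are the best in Table~I of the preprint of Ref.~\cite{IC22}, over all assumed source compositions. The EeV entries are the approximate rule $10^{-10d}$ given for GRAND and POEMMA in Ref.~\cite{BM}. The last row is Eq.~\eqref{limit}, for the root-mean-square coupling over the sky.}
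\label{tab}
\end{table}

\section{Astrophysical neutrino flavor below the mass barrier}

We consider one dimension $d\ge3$ at a time. For three neutrinos and three antineutrinos, the SME Hamiltonian is~\cite{KM}
\begin{equation}
h=\frac{M}{2E_\tau}+\delta h,\qquad \delta h=E_\tau^{d-3}K,\qquad
K=\begin{pmatrix} a-c & H-g\\ (H-g)^\dagger & -a^T-c^T\end{pmatrix}.
\label{ham}
\end{equation}
The flavor matrices $a$ and $c$ are Hermitian, $g$ is symmetric, and $H$ is antisymmetric. Only $c$ and $g$ occur at even $d$, and only $a$ and $H$ at odd $d$. They depend on the direction of propagation, which we fix until Sec.~\ref{sec:GR}. We take them to be constant along the path.

The mass term is $M=\sum_i m_i^2P_i$, where $P_i$ projects on the doublet $\{\nu_i,\bar\nu_i\}$. We write $J_i=|\nu_i\rangle\langle\nu_i|-|\bar\nu_i\rangle\langle\bar\nu_i|$, and $U$ for the mixing matrix. A neutrino detected with energy $E$ had energy $E_\tau=E(1+z)$ at lookback time $\tau$. Its propagator $W(\tau)$ from then to now obeys $\dot W=-iWh$ with $W(0)=1$.

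Let $w(\tau)$ be the distribution of emission times in the diffuse flux, a piecewise smooth probability density on $[0,T]$. Define
\[
\langle X\rangle=\int_0^T w\,WXW^\dagger\,d\tau .
\]
The state at Earth is $\langle\rho\rangle$, where the source state $\rho$ is any density matrix without $\nu$--$\bar\nu$ coherence. Several populations can be added linearly. Put $n_i=\tr P_i\rho$ and $q_i=\tr J_i\rho$, so that $|q_i|\le n_i$.

We denote by $f_\alpha$ and $A_\alpha$ the sum and the difference of the $\nu_\alpha$ and $\bar\nu_\alpha$ fractions at Earth. The $f_\alpha$ are the coordinates in the flavor triangle.

We use $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. For a function $u$, let $V(u)=|u(0)|+|u(T)|+\int|du|$. With $\Delta=\Delta m_{21}^2$, the two small parameters are
\begin{equation}
\epsilon=\frac{2E_T^{d-2}\|K\|}{\Delta},\qquad \eta=\frac{V(2E_\tau w)}{\Delta}.
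\end{equation}
The first measures the distance to the mass barrier. The second is of the order of the oscillation length divided by the Hubble length.

\begin{theorem}\label{t1}
Let $\epsilon\le1/4$, and define $D_i=\frac12\tr(J_i\langle J_i\rangle)$. Then
\begin{equation}
f_\alpha=\sum_i|U_{\alpha i}|^2n_i+r_\alpha,\qquad
A_\alpha=\sum_i|U_{\alpha i}|^2q_iD_i+r'_\alpha,
\label{fA}
\end{equation}
where $|r_\alpha|,|r'_\alpha|\le52\epsilon+2\eta$.
\end{theorem}

\begin{proof}
We use the integration by parts familiar from adiabatic theory~\cite{Kato,ASY}. Since
\begin{equation}
\frac{d}{d\tau}(WXW^\dagger)=W(\dot X-i[h,X])W^\dagger,
\label{heis}
\end{equation}
any smooth matrix function $X(\tau)$ satisfies
\begin{equation}
\langle i[h,X]\rangle=-\big[\,wWXW^\dagger\big]_0^T+\int_0^T W\,d(wX)\,W^\dagger .
\label{ibp}
\end{equation}

\emph{The doublets do not exchange population.} Write $2E_\tau h=M+sK$ with $s=2E_\tau^{d-2}$, and put $\epsilon_\tau=s\|K\|/\Delta\le\epsilon$. Let $\Pi_i$ be the spectral projector of $M+sK$ inside the circle of radius $\Delta/2$ about $m_i^2$. On this circle the resolvent has norm at most $4/\Delta$. Differentiating its contour integral gives $\|d\Pi_i/ds\|\le8\|K\|/\Delta$. Hence
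\begin{equation}
\|\Pi_i(\tau)-P_i\|\le8\epsilon_\tau,\qquad
\int_0^\tau\|\dot\Pi_i\|\,d\tau'\le8(\epsilon_\tau-\epsilon_0).
\label{proj}
\end{equation}
Because $[h,\Pi_i]=0$, Eq.~\eqref{heis} bounds $\|W\Pi_iW^\dagger-\Pi_i(0)\|$ by the same integral. Therefore $P_i'=WP_iW^\dagger$ obeys $\|P_i'-P_i\|\le16\epsilon$.

\emph{Coherences between doublets average out.} For $i\ne j$, take $R=P_i\rho P_j$ and $X=2E_\tau R/[i(m_i^2-m_j^2)]$. Then $R=i[h,X]-i[\delta h,X]$, so Eq.~\eqref{ibp} gives $\|\langle R\rangle\|_1\le(\eta+2\epsilon)\|R\|_1$. Also
\[
\sum_{i\ne j}\|P_i\rho P_j\|_1\le\sum_{i\ne j}\sqrt{n_in_j}\le2 .
\]
The observables for $f_\alpha$ and $A_\alpha$ have norm one, so these terms contribute at most $4\epsilon+2\eta$.

\emph{The remaining terms.} We have $P_i\rho P_i=(n_iP_i+q_iJ_i)/2$. Its image $Y=WP_i\rho P_iW^\dagger$ satisfies $Y=P_i'YP_i'$, so $\|Y-P_iYP_i\|_1\le32\epsilon n_i$. Restricted to doublet $i$, the two observables are $|U_{\alpha i}|^2P_i$ and $|U_{\alpha i}|^2J_i$. Finally,
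\[
|\tr P_iY-n_i|\le16\epsilon n_i,\qquad
\Big|\tr J_iY-\frac{q_i}{2}\tr(J_iWJ_iW^\dagger)\Big|\le16\epsilon n_i,
\]
where the second bound uses $\tr J_iP_i=0$. Averaging over $\tau$ and summing over $i$ adds $48\epsilon$ to each error.
\end{proof}

The first formula in Eq.~\eqref{fA} turns the usual sensitivity estimate into a rigorous ceiling. Below the barrier, no coefficient in Eq.~\eqref{ham} moves the flavor ratio by more than $O(\epsilon)+O(\eta)$, however long the baseline. Any larger effect must appear in the factors $D_i$, which satisfy $|D_i|\le1$ and equal one without Lorentz violation.

\section{Astrophysical neutrino--antineutrino asymmetry}

Now let $d\ge4$ be even. The coupling inside doublet $i$ is $g_i=(U^\dagger gU^*)_{ii}$. Define
\begin{equation}
L(\tau)=\int_0^\tau(1+z)^{d-3}d\tau',\qquad
p=\frac{w}{(1+z)^{d-3}},\qquad
\frac1{L_*}=p(T)+\int_0^T|dp| .
\end{equation}
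Thus $p$ is the distribution of the effective baseline $L$, and $\sup p\le1/L_*$. If $p$ is nonincreasing, then $L_*=1/p(0)$.

\begin{theorem}\label{t2}
Let $\epsilon\le1/4$, with $c$ and $g$ otherwise arbitrary. Then
\begin{equation}
\Big|D_i-\int_0^T w\cos\!\big(2|g_i|E^{d-3}L\big)\,d\tau\Big|
\le16\epsilon\,\big(2+\|K\|E^{d-3}L(T)\big).
\label{cos}
\end{equation}
If $g_i\neq0$, then also
\begin{equation}
|D_i|\le\frac{1+16\epsilon}{2|g_i|E^{d-3}L_*}
+8\epsilon\Big(2+\frac{\|K\|}{|g_i|}\Big).
\label{damp}
\end{equation}
\end{theorem}

\begin{proof}
We drop the index $i$ on operators. The coefficient $c$ shifts $\nu_i$ and $\bar\nu_i$ equally. Hence $P\,\delta h\,P$ is a multiple of $P$ plus $bS$, where $b=|g_i|E_\tau^{d-3}$ and $S$ is a constant Pauli matrix on the doublet that anticommutes with $J$. Choose the third Pauli matrix $N$ so that $i[S,N]=2J$ and $i[S,J]=-2N$.

Any $Z=PZP$ commutes with $M$, so
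\begin{equation}
i[h,\Pi Z\Pi]=\Pi\,ib[S,Z]\,\Pi+B,\qquad
\|B\|\le16\epsilon\,\|\delta h\|\,\|Z\|.
\label{key}
\end{equation}
Here $B=i\Pi\big((1-P)\,\delta h\,Z-Z\,\delta h\,(1-P)\big)\Pi$, and the bound follows from $\|\Pi(1-P)\|\le8\epsilon$.

To prove Eq.~\eqref{cos}, fix an emission time $\tau_1$ and take
\[
Z=J\cos\chi+N\sin\chi,\qquad \chi(\tau)=2\int_\tau^{\tau_1}b\,d\tau' .
\]
Then $\dot Z=ib[S,Z]$, $\|Z\|=1$, and $Z(\tau_1)=J$. By Eqs.~\eqref{heis} and \eqref{key}, the derivative of $W\Pi Z\Pi W^\dagger$ has norm at most $2\|\dot\Pi\|+16\epsilon\|\delta h\|$. Integrate, and remove $\Pi$ at both ends using Eq.~\eqref{proj}. This gives
\[
\|W(\tau_1)JW(\tau_1)^\dagger-Z(0)\|\le32\epsilon+16\epsilon\|K\|E^{d-3}L(\tau_1).
\]
Since $\frac12\tr JZ(0)=\cos\chi(0)$, averaging over $\tau_1$ proves Eq.~\eqref{cos}.

To prove Eq.~\eqref{damp}, take $Z=N/2b$ and $X=\Pi Z\Pi$. Equations~\eqref{proj} and \eqref{key} give
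\[
\|J-i[h,X]\|\le16\epsilon+8\epsilon\|K\|/|g_i|,
\]
which is the last term of Eq.~\eqref{damp}. It remains to bound $\frac12\tr(J\langle i[h,X]\rangle)$ by Eq.~\eqref{ibp}, where
\[
wX=\frac{p\,\Pi N\Pi}{2|g_i|E^{d-3}} .
\]
Apart from the constant denominator, there are three contributions. The endpoint $T$ and the variation of $p$ together give at most $1/L_*$. The variation of $\Pi$ gives at most $16(\epsilon-\epsilon_0)/L_*$. The endpoint $0$ gives at most $16\epsilon_0/L_*$, because $\tr JN=0$. Their sum is $(1+16\epsilon)/L_*$.
\end{proof}

The asymmetry thus survives for $|g_i|E^{d-3}L\ll1$ and is erased for $|g_i|E^{d-3}L_*\gg1$. The transition lies below the mass barrier by a factor $\Delta L_*/E$. This factor is $8\times10^{12}$ for $E=6.3$~PeV and a Hubble-length baseline.

To set an upper limit, one also needs to know whether the asymmetry returns at larger couplings. An exact symmetry prevents this, even above the barrier, as long as the levels stay apart.

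\begin{theorem}\label{t3}
Let $d\ge4$ be even, with no restriction on $\epsilon$. Suppose that along the path the six eigenvalues of $M+sK$ are separated by at least $s\|K\|/\kappa>0$. Then, for every source state and every flavor,
\begin{equation}
|A_\alpha|\le\frac{C}{\|K\|E^{d-3}},
\end{equation}
where $C$ depends only on $\kappa$, $d$, $w$ and the expansion history.
\end{theorem}

\begin{proof}
For even $d$, the Hamiltonian commutes with the antiunitary map $(u,v)\mapsto(v^*,u^*)$, where $u$ and $v$ are the neutrino and antineutrino components. A nondegenerate eigenvector therefore has $|u_\alpha|=|v_\alpha|$. It carries no asymmetry in any flavor.

Let $\mu_k$ and $\pi_k$ be the eigenvalues and projectors of $M+sK$, and put $\lambda_k=\mu_k/2E_\tau$. With $\Lambda=\|K\|E^{d-3}$, the hypothesis gives $|\lambda_k-\lambda_l|\ge\Lambda/\kappa$. Perturbation theory gives
\[
|\dot\mu_k|\le\dot s\|K\|,\qquad
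\dot\pi_k=\dot s\sum_{l\ne k}\frac{\pi_lK\pi_k+\pi_kK\pi_l}{\mu_k-\mu_l}.
\]
The ratio $\dot s/s$ is $d-2$ times the Hubble rate. Hence $\dot\pi_k$ and the logarithmic derivatives of all gaps are bounded by constants of the stated kind. Differentiating once more bounds $\ddot\pi_k$ in the same way.

For a matrix $R$, define
\[
X_R=\sum_{k\ne l}\frac{\pi_kR\pi_l}{i(\lambda_k-\lambda_l)},
\qquad\text{so that}\qquad
i[h,X_R]=R-\sum_k\pi_kR\pi_k .
\]
For $R=\rho$ and for $R=\dot\pi_k$, both $X_R$ and $\dot X_R$ are $O(1/\Lambda)$.

With $R=\rho$, Eq.~\eqref{ibp} gives
\[
\langle\rho\rangle=\sum_k\langle\tr(\pi_k\rho)\,\pi_k\rangle+O(1/\Lambda).
\]
The matrix $R=\dot\pi_k$ has no diagonal blocks. Applying Eq.~\eqref{ibp} with unit weight on $[0,\tau]$ therefore gives
\[
W\pi_kW^\dagger-\pi_k(0)=\int_0^\tau W\dot\pi_kW^\dagger d\tau'=O(1/\Lambda).
\]
Up to $O(1/\Lambda)$, the state at Earth is a mixture of the $\pi_k(0)$, each of which has zero asymmetry.
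\end{proof}

For almost every pair $(c,g)$ in a given direction, a single $\kappa$ works for all $s>0$, and hence for all overall sizes of $K$. As $s\to0$, the smallest gap behaves as $2s\min_i|g_i|$. As $s\to\infty$, it behaves as $s$ times the smallest gap of $K$. Both slopes are generically nonzero. In between, the antiunitary symmetry makes $M+sK$ real symmetric in a fixed basis, with $K$ ranging over all such matrices. Degeneracies then have codimension two~\cite{vNW}, so a generic ray misses them.

\section{Astrophysical antineutrinos at the Glashow resonance}
\label{sec:GR}

The reaction $\bar\nu_ee^-\to W^-$ selects antineutrinos at $E=6.32$~PeV~\cite{Glashow}, and IceCube has reported one candidate~\cite{ICGR}. Combined with the nonresonant rate, it measures $\mathcal A=A_e/f_e$.

Without new physics, $pp$ sources give $\mathcal A\simeq0$. Ideal $p\gamma$ sources give $\mathcal A\simeq0.53$ with the same flavor ratio~\cite{LSV}. By Theorem~\ref{t1}, a $p\gamma$ flux with $D_i=0$ has the composition of a $pp$ flux. Existing forecasts for separating the two therefore apply directly to our test. Liu, Song and Vincent find a separation above $2\sigma$ for a soft spectrum and above $3\sigma$ for a hard one, using the combined exposure of planned Cherenkov telescopes by 2040~\cite{LSV}. In a Gaussian approximation, the median 90\% lower limit on $\mathcal A$ would then be $0.19$--$0.30$.

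As an example of Lorentz violation, take $c=0$ and the lowest multipole of $g$, with $j=1$ and $m=0$. Since $g$ has spin weight one~\cite{KM},
\[
|g_i|=\bar g_i\sqrt{3/2}\,\sin\theta,
\]
where $\bar g_i$ is the root-mean-square value over the sky. We assume uniform acceptance over the southern hemisphere or the full sky. In either case the average of $1/\sin\theta$ is $\pi/2$.

Let $\omega_i=|U_{ei}|^2n_i/f_e$ be the share of doublet $i$ in the electron-flavor flux. For pion decay $\omega_3\simeq0.03$, and it stays below $0.1$ for all sources $(x:1-x:0)$. We neglect the remainders for now and check them below. Equation~\eqref{fA} gives $|\mathcal A|\le\sum_i\omega_i|D_i|$ in each direction. Use $|D_3|\le1$, and average Eq.~\eqref{damp} over the sky for $i=1,2$. An observed $|\mathcal A|>\omega_3$ then implies
\begin{equation}
\min(\bar g_1,\bar g_2)\le
\frac{\pi}{2\sqrt6}\,\frac{1}{(|\mathcal A|-\omega_3)\,E^{d-3}L_*}.
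\label{limit}
\end{equation}
The source composition enters only through $\omega_3$.

For the baseline, take an $E^{-2.5}$ spectrum and a comoving source density $\psi=(1+z)^3$ up to $z=1$, constant from there to $z=4$. With Hubble rate $\mathcal H(z)$,
\[
p=\frac{H_0}{\xi}\,\psi\,(1+z)^{3/2-d},\qquad
\xi=\int_0^4\frac{\psi\,H_0\,dz}{(1+z)^{5/2}\,\mathcal H(z)} .
\]
In flat $\Lambda$CDM, $\mathcal H\le H_0(1+z)^{3/2}$, so
\[
\xi\ge\ln2+\tfrac83\big(\tfrac18-\tfrac1{125}\big)>1 .
\]
For $d\ge6$, $p$ decreases, and $L_*>1/H_0$. For $d=4$, $p$ first rises by a factor $\sqrt2$ and then falls, so $L_*=\xi/[(2\sqrt2-1)H_0]>0.54/H_0$. Sources that do not evolve give $L_*>0.33/H_0$, which weakens the result by at most about a factor of three.

With $H_0=1.44\times10^{-42}$~GeV, the scale $H_0/E^{d-3}$ equals $2.28\times10^{-49}$, $5.7\times10^{-63}$~GeV$^{-2}$ and $1.43\times10^{-76}$~GeV$^{-4}$ for $d=4$, 6 and 8. Setting $|\mathcal A|-\omega_3=0.2$ in Eq.~\eqref{limit} gives the last row of Table~\ref{tab}.

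Each of the six flavor entries of $g$ is accessible on its own. Oscillation data give $|U_{\alpha1}|,|U_{\alpha2}|\gtrsim0.23$~\cite{NuFit}. A single entry $g_{\alpha\beta}=g_{\beta\alpha}$ thus has $\|K\|/|g_i|\le20$ for $i=1,2$, and its reach is at most 20 times weaker than the tabulated value.

At these thresholds, $\Delta=7.5\times10^{-23}$~GeV$^2$ gives $\epsilon<10^{-6}$ and $\eta<10^{-11}$. The neglected remainders change $\mathcal A$ by less than $10^{-3}$. A single entry is not a generic texture, so Theorem~\ref{t3} does not cover it at all sizes. At $d=6$, however, the threshold has $\epsilon\lesssim10^{-8}$, and Theorems~\ref{t1} and \ref{t2} alone would exclude the four decades above it.

The test rests on three conditions. First, neutrinos must be Majorana particles, as in Eq.~\eqref{ham}. Second, the sources must produce a measurable asymmetry. A symmetric flux would give neither a limit nor a discovery. Third, no operator of another dimension may split $\nu_i$ from $\bar\nu_i$ by more than $|g_i|E^{d-3}$. Ordinary matter along the path is harmless, since its potential is about $10^{-46}$~GeV at a density of one particle per cm$^3$, far below $H_0$.

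Electroweak symmetry may suppress $g$ by an extra factor $v^2/M_{\rm Planck}^2\simeq2\times10^{-34}$, where $v=174$~GeV. In that case the dimension-six Planck target is out of reach. The dimension-four target, which solar neutrinos miss by seven orders of magnitude, is still passed by fourteen. Resolving the $\bar\nu_e$ fraction, already a goal for identifying neutrino sources, would therefore test Lorentz and CPT symmetry in a region where the flavor ratio remains standard.

\end{document}
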